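\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}

\title[Godement resolutions of Kan spectra]{Godement resolutions of sheaves of Kan spectra via mapping spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Kriz and Pultr that sheaves of Kan's combinatorial spectra form a right Cartan-Eilenberg category with respect to naive homotopy equivalences, local equivalences and Godement resolutions. We compute mapping spaces on stalks, and never attach a cell to a sheaf. Two of the original assumptions on the site turn out to be unnecessary.
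\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kan spectra and sheaf theory}
Kan \cite{kan} modelled the stable homotopy category by simplicial objects whose simplices have arbitrary integer dimension. These combinatorial spectra have well-behaved limits and filtered colimits, so they make good coefficients for sheaves, and Brown \cite{brown} based generalized sheaf cohomology on them. Their drawback is that Kan's suspension does not commute with smash products. As a result, the natural cylinder on a spectrum is not adjoint to the natural path spectrum.

Chen, Kriz and Pultr \cite{ckp} showed that the naive homotopy defined by this cylinder is nevertheless enough to construct the derived category of sheaves of spectra. Our purpose is to give a simpler proof of their theorem.

\subsection{Cartan-Eilenberg categories}
The theorem is stated in the language of \cite{gnpr}.

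\vspace{3mm}
\noindent
{\bf Definition:} Consider a category with a class of weak equivalences and a subclass of strong equivalences. Write $[X,Y]$ for morphisms in its localization at the strong equivalences. An object $Y$ is {\em local} if $[?,Y]$ turns weak equivalences into bijections. The category is {\em right Cartan-Eilenberg} with respect to these two classes and a class of objects $\mathscr{B}$ if the members of $\mathscr{B}$ are local and every object admits a weak equivalence to one of them.

\vspace{3mm}
The main result of \cite{ckp} (Theorem 26 there) says that sheaves of combinatorial spectra are right Cartan-Eilenberg with respect to naive homotopy equivalences, stalkwise weak equivalences and cosimplicial Godement resolutions. The site is assumed to be small, with enough points and of finite cohomological dimension, and to satisfy two further conditions (A2), (A3) on representable sheaves. We prove this as Theorem \ref{tmain}, without (A2) and (A3). The corresponding statement for spectra is Corollary \ref{cpoint}.

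The idea is as follows. A Godement resolution is the realization $|G^\bullet|$ of a cosimplicial object whose terms are products of skyscraper sheaves. The space of maps from $X$ to such a product depends only on the stalks of $X$, so it is invariant under local equivalences. The same is then true of the totalization of these spaces. What has to be shown is that the components of this totalization are the naive homotopy classes of maps $X\to|G^\bullet|$. Here the mismatch between cylinders and path spectra intervenes, and we deal with it by restricting maps to cofinal subobjects (Lemma \ref{lkey}).

\subsection{Relation to earlier work}
The statement, the cylinder and the realization without codegeneracies all come from \cite{ckp}, which contains the only earlier proof we know. Our Lemmas \ref{lcyl} and \ref{llift} are prespectrum versions of cell descriptions given there.

The use of the adjunction between stalks and skyscrapers to make Godement resolutions fibrant is familiar from simplicial sheaves; see Jardine \cite{jardine} and Morel and Voevodsky \cite[\S2.1]{mv}. Cofinal subobjects are the device by which Adams \cite[Part III]{adams}, following Boardman, defines maps of spectra. The retract argument in Theorem \ref{tpoint} is the usual one for homotopy idempotent functors; compare \cite[Appendix A]{bf} and the resolvent functors of \cite{gnpr}. The convergence argument in Proposition \ref{pconv} is Thomason's \cite{thomason}; see also Rodr\'{\i}guez Gonz\'alez and Roig \cite{rg}. Convergence is quoted in \cite{ckp}, and we include its proof for completeness. We assume only the standard homotopy theory of simplicial sets \cite{bk,gj} and elementary sheaf theory. No result of \cite{ckp} is used, nor any model structure on spectra or sheaves.

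Section \ref{sspec} treats mapping spaces of spectra, and Section \ref{sreal} recalls totalization. The theorem is proved in Section \ref{ssheaf}. Section \ref{scomp} compares our proof and conventions with those of \cite{ckp}.

\section{Combinatorial spectra and prespectra}\label{sspec}

We write $K(q)$ for the $q$-simplices of a simplicial set $K$, and $t|_p$ for the front face of a simplex $t$ on the vertices $0,\dots,p$. The standard simplex is $\Delta_q$, and $I=\Delta_1$. For $Y$ based and $K$ unbased, $Y^K=F(K_+,Y)$ is the function complex.

The cone $CL$ of a based simplicial set $L$ is obtained by joining $L$ to a new last vertex and collapsing the cone on the base point. Kan's suspension is $\Sigma L=CL/L$, so that $|\Sigma L|\cong|L|\wedge S^1$ naturally \cite{kan}. Its simplices other than $*$ are the pairs $(x,j)$, consisting of a simplex $x\neq*$ of $L$ followed by $j\geq1$ copies of the new vertex. We put $(*,j)=*$. A pair $(x,j)$ is non-degenerate exactly when $x$ is non-degenerate and $j=1$. The right adjoint of $\Sigma$ is
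\begin{equation}\label{eomega}
(\Omega Y)(p)=\{y\in Y(p+1)\mid d_{p+1}y=*,\ d_0\cdots d_py=*\}.
\end{equation}
It commutes with filtered colimits. Since $\Sigma$ preserves injections and weak equivalences, $(\Sigma,\Omega)$ is a Quillen pair on based simplicial sets. The counit $\Sigma\Omega Y\to Y$ is injective, because $y$ is the smallest front face of the image of $(y,j)$ which is not $*$.

We also need Kan's natural surjection
$$\sigma:K_+\wedge\Sigma L\to\Sigma(K_+\wedge L),\qquad (t,(x,j))\mapsto((t|_{\dim x},x),j),$$
which is associative and unital in $K$. It is a weak equivalence. Indeed, the same formula defines a map $K_+\wedge CL\to C(K_+\wedge L)$ of contractible simplicial sets which is the identity on $K_+\wedge L$, and $\sigma$ is obtained by collapsing this subcomplex.

\vspace{3mm}
A {\em prespectrum} $A$ is a sequence of based simplicial sets $A_n$, $n\in\Z$, with maps $\rho:A_n\to\Omega A_{n+1}$, or equivalently $\Sigma A_n\to A_{n+1}$. We also write $(x,j)$ for the image of this simplex in $A_{n+1}$. We call $A$
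\begin{itemize}
\item an {\em inclusion prespectrum} if each $\rho$ is injective, in which case so is each $\Sigma A_n\to A_{n+1}$;
\item a {\em (combinatorial) spectrum} if each $\rho$ is bijective;
\item {\em fibrant} if each $A_n$ is a Kan complex and each $\rho$ is an injective weak equivalence.
\end{itemize}
Kan describes a spectrum $X$ by its sets of stable simplices $X(m)=\bigcup_nX_n(m+n)$. One recovers $X_n(q)$ as the set of $x\in X(q-n)$ with $d_0\cdots d_qx=*$ and $d_ix=*$ for $i>q$.

Limits and filtered colimits of spectra, as of prespectra, are formed levelwise. A {\em weak equivalence} is a morphism inducing isomorphisms on the groups $\pi_qA=\colim_n\pi_{q+n}|A_n|$. For a spectrum, these are the homotopy groups of the associated May spectrum, as in \cite{ckp}.

The inclusion of spectra into prespectra has the left adjoint
$$(\Sp A)_n=\colim_k\Omega^kA_{n+k}.$$
By this formula, $\Sp$ preserves finite limits and level fibrations. The unit $A\to\Sp A$ is injective if $A$ is an inclusion prespectrum, and is a level equivalence if $A$ is fibrant.

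\begin{lemma}\label{lq}
The unit $A\to\Sp A$ is always a weak equivalence. There is a natural weak equivalence $\eta_A:A\to QA$ with $QA$ a fibrant spectrum.
\end{lemma}

\begin{proof}
Let $(\Theta A)_n=\Omega A_{n+1}$, with structure maps $\Omega\rho$. The counits $\Sigma(\Theta A)_n\to A_{n+1}$ induce an inverse to $\rho_*:\pi_*A\to\pi_*\Theta A$, and $\Sp A=\colim\Theta^kA$. For the second statement, let $QA$ be $\Sp$ of the prespectrum $(\Sing|A_n|)_n$.
\end{proof}

The conjugate of $\sigma$ is a natural map $(\Omega Y)^K\to\Omega(Y^K)$. For a prespectrum $Y$, it makes the $Y_n^K$ into a prespectrum $Y^K$, denoted $F_p(K_+,Y)$ in \cite{ckp}. Explicitly, a morphism $A\to Y^K$ is a family of maps $h_n:K_+\wedge A_n\to Y_n$ with
\begin{equation}\label{ehom}
h_{n+1}(t,(x,j))=(h_n(t|_{\dim x},x),j).
\end{equation}
We have $(Y^K)^{K'}=Y^{K\times K'}$.

\begin{lemma}\label{lpower}
If $Y$ is an inclusion prespectrum, or is fibrant, then the same holds for $Y^K$.
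\end{lemma}

\begin{proof}
The conjugate of $\sigma$ is injective because $\sigma$ is surjective. It is a weak equivalence on Kan complexes because $\sigma$ is a weak equivalence between left Quillen functors.
\end{proof}

Define a simplicial set $\Map(A,Y)$ by
$$\Hom(K,\Map(A,Y))=\Hom(A,Y^K).$$
A {\em homotopy} is a morphism $A\to Y^I$. The sets $[A,Y]=\pi_0\Map(A,Y)$ are the morphisms of the {\em homotopy category}, whose isomorphisms are the {\em homotopy equivalences}. A homotopy is a simplicial homotopy on each level, so homotopy equivalences are weak equivalences.

\begin{lemma}\label{lcyl}
For a spectrum $X$, the functor $Y\mapsto\Hom(X,Y^I)$ on prespectra is represented by a spectrum $\Cyl X$. The two ends give an injection $(i_0,i_1):X\vee X\to\Cyl X$. The projection $pr:\Cyl X\to X$ is a homotopy equivalence, by a homotopy natural in $X$.
\end{lemma}

\begin{proof}
For a simplex $x\neq*$ of $X_n$, take the largest $k\geq0$ with $x\in\Sigma^kX_{n-k}$, write $x=(\cdots(y,j_1)\cdots,j_k)$, and put $c(x)=\dim y$. Then $c((x,j))=c(x)$. Let $C_n$ be the quotient of $I_+\wedge X_n$ in which $(t,x)$ and $(t',x)$ are identified when $t|_{c(x)}=t'|_{c(x)}$. Equivalently, they are identified when, for some $k$, they lie in $I_+\wedge\Sigma^kX_{n-k}$ and have the same image in $\Sigma^k(I_+\wedge X_{n-k})$. Hence $C_n$ is a simplicial set. The rule $([t|_{\dim x},x],j)\mapsto[t,(x,j)]$ makes $C$ a prespectrum. Iterating \eqref{ehom} shows that every homotopy factors through the $C_n$, so $C$ represents our functor.

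The simplices of $C_n$ over $x$ are indexed by $I(c(x))$. In particular, the two ends are disjoint. A face of $[t,x]$ is $*$ exactly when the same face of $x$ is. So $\Omega C_{n+1}$ consists of the simplices over $\Omega X_{n+1}$, that is, over the $(x,1)$ with $x$ in $X_n$. Since $c((x,1))=c(x)$, the map $C_n\to\Omega C_{n+1}$ is bijective.

Finally, compose the universal homotopy $X\to C^I$ with the map $C^I\to(C^I)^I$ induced by $\min:I\times I\to I$. The result corresponds to a homotopy $C\to C^I$ from $i_0\circ pr$ to the identity.
\end{proof}

The cylinder $I_+\star X$ of \cite{ckp} is defined as $\Sp$ of the representing prespectrum. Thus $I_+\star X=\Cyl X$, and our notion of homotopy is theirs.

Call a sub-prespectrum $A$ of an inclusion prespectrum $B$ {\em saturated} if a simplex $b$ of $B_n$ lies in $A_n$ whenever $(b,1)$ lies in $A_{n+1}$. For example, $*\subseteq B$ is saturated.

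\begin{lemma}\label{llift}
Let $A\subseteq B$ be saturated. Then $A\to B$ has the left lifting property for level trivial fibrations. Consequently:
\begin{enumerate}
\item if $Y$ is levelwise Kan, $\Map(B,Y)\to\Map(A,Y)$ is a fibration of Kan complexes;
\item $\Map(B,?)$ takes level trivial fibrations to trivial fibrations.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a non-degenerate simplex of $B_n$ primitive if it is not in $A_n\cup\Sigma B_{n-1}$. The operation $x\mapsto(x,1)$ is injective and raises dimension. Therefore every non-degenerate simplex outside $A$ is an iterated suspension of a unique primitive simplex. By saturation, all such suspensions lie outside $A$.

The left adjoint of evaluation at level $n$ sends $L$ to the prespectrum $F_nL$ with $\Sigma^{m-n}L$ in level $m\geq n$ and $*$ below. The non-degenerate simplices of $F_n(\Delta_{q+})$ outside $F_n(\partial\Delta_{q+})$ are the iterated suspensions of the top simplex. So $B$ is obtained from $A$ by attaching, for $q=0,1,\dots$ in turn, one cell $F_n(\partial\Delta_{q+})\to F_n(\Delta_{q+})$ for each $n$ and each primitive $q$-simplex of $B_n$. This gives the lifting property.

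For (1), apply it to $Y^{\Delta_q}\to Y^V$, where $V\subset\Delta_q$ is a horn. For (2), given a level trivial fibration $Y\to Z$, apply it with $A=*$ to $Y^{\Delta_q}\to Y^{\partial\Delta_q}\times_{Z^{\partial\Delta_q}}Z^{\Delta_q}$.
\end{proof}

\begin{proposition}\label{pwhite}
A weak equivalence $f:Y\to Z$ of fibrant prespectra is a homotopy equivalence.
\end{proposition}

\begin{proof}
By fibrancy, $\pi_qY_{n+1}=\pi_{q-n-1}Y$, and likewise for $Z$. So $f_{n+1}$ is a weak equivalence on the components of the base points. Hence $\Omega f_{n+1}$, and with it $f_n$, is a weak equivalence.

Now use the mapping path object, as in \cite{brown}. The two projections $u:N\to Y$ and $v:N\to Z$ of $N=Y\times_ZZ^I$ are level trivial fibrations, and $v$ is homotopic to $fu$. By Lemma \ref{llift}(2), $[B,Y]\to[B,Z]$ is bijective for every inclusion prespectrum $B$. Apply the Yoneda lemma.
\end{proof}

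\begin{theorem}\label{tpoint}
If $Y$ is fibrant and $A\to B$ is a weak equivalence of inclusion prespectra, then $\Map(B,Y)\to\Map(A,Y)$ is a homotopy equivalence of Kan complexes.
\end{theorem}

\begin{proof}
By Proposition \ref{pwhite}, $Q$ takes weak equivalences to homotopy equivalences. This applies to the constant path map $Z\to Z^I$ of any prespectrum $Z$, which is a section of both evaluations. So $Q$ passes to the homotopy category. There $\eta_Y$ is invertible, and the natural maps
$$[A,Y]\to[QA,QY]\to[A,Y],\qquad f\mapsto Qf,\quad g\mapsto\eta_Y^{-1}g\eta_A,$$
compose to the identity. Thus $[?,Y]$ is a retract of a functor which inverts weak equivalences, and so inverts them too. By Lemma \ref{lpower}, we may replace $Y$ by $Y^K$ for any $K$. Since $[A,Y^K]$ is the set of homotopy classes of maps $K\to\Map(A,Y)$, the Yoneda lemma finishes the proof.
\end{proof}

Taking $\pi_0$, and using Lemmas \ref{lq} and \ref{lcyl}, we obtain

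\begin{corollary}\label{cpoint}
Homotopy equivalences, weak equivalences and fibrant spectra make combinatorial spectra a right Cartan-Eilenberg category. \qed
\end{corollary}

\section{Cosimplicial realization}\label{sreal}

For a cosimplicial simplicial set $K^\bullet$, let $\Tot K^\bullet$ be the equalizer of
\begin{equation}\label{etot}
\prod_m(K^m)^{\Delta_m}\rightrightarrows\prod_{[k]\hookrightarrow[m]}(K^m)^{\Delta_k}.
\end{equation}
Only injections $[k]\to[m]$ occur. Restricting to $m\leq s$ gives a tower with limit $\Tot K^\bullet$, in which $\Tot_{-1}=*$ and
\begin{equation}\label{etower}
\Tot_sK^\bullet=\Tot_{s-1}K^\bullet\times_{(K^s)^{\partial\Delta_s}}(K^s)^{\Delta_s}.
\end{equation}
The same formulas make sense for prespectra. Following \cite{ckp}, the {\em realization} $|G^\bullet|$ of a cosimplicial spectrum is the equalizer of
\begin{equation}\label{ereal}
\prod_m\Sp\bigl((G^m)^{\Delta_m}\bigr)\rightrightarrows\prod_{[k]\hookrightarrow[m]}\Sp\bigl((G^m)^{\Delta_k}\bigr).
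\end{equation}

\begin{lemma}\label{ltot}
(1) On cosimplicial Kan complexes, $\Tot$ takes values in Kan complexes, and takes termwise fibrations and termwise weak equivalences to fibrations and weak equivalences.

(2) If all $G^m$ are fibrant spectra, then $|G^\bullet|$ is fibrant and each map $\Tot G^\bullet_n\to|G^\bullet|_n$ is a weak equivalence.
\end{lemma}

\begin{proof}
By \eqref{etower}, horns can be lifted one stage of the tower at a time. Weak equivalences of Kan complexes are preserved by pullbacks along fibrations and by limits of towers of fibrations. This proves (1). Since $\Sp$ preserves finite limits and level fibrations, $|G^\bullet|$ is the limit of the tower obtained by applying $\Sp$ to \eqref{etower}. Each $(G^s)^K\to\Sp((G^s)^K)$ is a level equivalence by Lemma \ref{lpower}, so the same argument proves (2).
\end{proof}

We recall the first step of the Bousfield-Kan spectral sequence \cite[IX.4, X.6--7]{bk}. Let $K^\bullet$ be a cosimplicial based Kan complex. By \eqref{etower}, the fibre of $\Tot_s\to\Tot_{s-1}$ has $j$-th homotopy group $\pi_{j+s}K^s$. By the homotopy addition theorem, the differential of the resulting exact couple is, up to sign, the alternating sum of the cofaces. We take $j\geq4$, so that only abelian groups occur, and put
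$$D^s_j=\operatorname{Im}(\pi_j\Tot_{s+1}K^\bullet\to\pi_j\Tot_sK^\bullet).$$
Then $D^0_j=H^0(\pi_jK^\bullet)$, and for $s\geq1$ the derived couple gives natural exact sequences
\begin{equation}\label{ecouple}
H^s(\pi_{j+s}K^\bullet)\to D^s_j\to D^{s-1}_j\to H^{s+1}(\pi_{j+s}K^\bullet).
\end{equation}

\begin{lemma}\label{lfinite}
If $H^s(\pi_tK^\bullet)=0$ for all $s>d$ and $t\geq4$, then $\pi_j\Tot K^\bullet\to D^d_j$ is an isomorphism for $j\geq4$.
\end{lemma}

\begin{proof}
By \eqref{ecouple}, the tower $(D^s_j)_s$ is constant from $s=d$ on. It is interleaved with the tower $(\pi_j\Tot_sK^\bullet)_s$, which therefore has limit $D^d_j$ and vanishing $\lim^1$. The same holds for $j+1$, so the Milnor sequence \cite[IX.3.1]{bk} gives the claim.
\end{proof}

\section{Presheaves and sheaves}\label{ssheaf}

Let $\mathscr{C}$ be a small site with enough points, and fix a conservative set $P$ of points. For a point $p$ and an object $U$, let $U_p$ be the stalk of the sheaf associated with $U$. The neighbourhoods $(U,u)$, $u\in U_p$, form a cofiltered category. The stalk functor on presheaves and its right adjoint are
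$$A_p=\colim_{(U,u)}A(U),\qquad(p_*Y)(U)=\prod_{u\in U_p}Y.$$
As in \cite{rg}, $\mathscr{C}$ has {\em finite cohomological dimension} if each $p\in P$ has a cofinal system of neighbourhoods $U$ on which $H^s(U,?)$ vanishes for all $s>d$, where $d\geq 0$ may depend on $p$.

We apply the constructions of Sections \ref{sspec} and \ref{sreal} to presheaves sectionwise, {\em without sheafifying}. We define $\Map(A,Y)$, homotopies and $[A,Y]$ as before, using morphisms of presheaves $A\to Y^K$. Sheafification, denoted by $a$, is performed levelwise. It preserves stalks, and it preserves spectra because \eqref{eomega} is a finite limit. A {\em local equivalence} is a morphism which is a weak equivalence on all stalks. Since $\pi_q(A_p)=(a\pi_qA)_p$, it suffices to test this on $P$. Sectionwise weak equivalences, and in particular homotopy equivalences, are local equivalences.

If $Y$ is a sheaf, so is $Y^I$. Hence, for every presheaf $X$,
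\begin{equation}\label{esheafify}
[aX,Y]=[X,Y].
\end{equation}
For sheaves of spectra $X$ and $Y$, a homotopy is the same as a morphism $a\Cyl X\to Y$, which is a {\em strong homotopy} in the sense of \cite{ckp}. By Lemma \ref{lcyl} and \eqref{esheafify}, $a\Cyl X\to X$ is a homotopy equivalence. So a functor which inverts homotopy equivalences identifies homotopic maps, and the sets $[X,Y]$ are the morphisms of the localization at the homotopy equivalences (cf.\ \cite[\S1.3]{gnpr}).

\vspace{3mm}
Consider a sheaf of the form
\begin{equation}\label{esky}
G=\prod_{p\in P}p_*Y^{(p)},\qquad\text{each $Y^{(p)}$ a fibrant spectrum.}
\end{equation}
Since $(?)^K$ commutes with products, adjunction gives
\begin{equation}\label{estalk}
\Map(A,G)=\prod_{p\in P}\Map(A_p,Y^{(p)}).
\end{equation}
So by Theorem \ref{tpoint}, on presheaves of inclusion prespectra, $\Map(?,G)$ takes values in Kan complexes and takes local equivalences to weak equivalences.

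Because $\Sp$ occurs in \eqref{ereal}, we need a larger mapping space. For presheaves of spectra $X$ and $G$, define a simplicial set $M(X,G)$ by
$$M(X,G)(q)=\Hom(X,\Sp(G^{\Delta_q})).$$

\begin{lemma}\label{lkey}
Let $G$ be of the form \eqref{esky}.
\begin{enumerate}
\item $\Map(X,G)\to M(X,G)$ is a weak equivalence of Kan complexes. Hence $M(?,G)$ takes local equivalences to weak equivalences.
\item $M(\Cyl X,G)\to M(X,G)\times M(X,G)$ is a Kan fibration.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a sub-presheaf of prespectra $A\subseteq X$ {\em cofinal} if $\Sp A=X$. As $\Sp$ preserves finite limits, cofinal subobjects are closed under finite intersections and under preimages along morphisms of presheaves of spectra. Let $Z$ be a presheaf of inclusion prespectra. Then $Z$ is cofinal in $\Sp Z$, so any $f:X\to\Sp Z$ carries a cofinal subobject, namely $f^{-1}Z$, into $Z$. Conversely, a morphism $A\to Z$ with $A$ cofinal extends uniquely to $X\to\Sp Z$. Taking $Z=G^{\Delta_q}$, we obtain
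\begin{equation}\label{ecofinal}
M(X,G)=\colim_{A\subseteq X\text{ cofinal}}\Map(A,G),
\end{equation}
a filtered colimit. Each inclusion $A\subseteq X$ is a local equivalence by Lemma \ref{lq}. So all maps in this diagram are weak equivalences of Kan complexes, which proves (1).

For (2), let $B\subseteq\Cyl X$ be cofinal and put $B_\epsilon=i_\epsilon^{-1}B$ for $\epsilon=0,1$. By Lemma \ref{lcyl}, $B_0\vee B_1$ is a subobject of $B$. It is saturated on each stalk: a simplex $b$ belongs to the end $\epsilon$ exactly when it is fixed by $i_\epsilon\circ pr$, and this holds for $b$ if it holds for $(b,1)$. By \eqref{estalk} and Lemma \ref{llift}(1),
$$\Map(B,G)\to\Map(B_0,G)\times\Map(B_1,G)$$
is a Kan fibration. Every cofinal $A\subseteq X$ occurs as $B_0=B_1$, for $B=pr^{-1}A$. So by \eqref{ecofinal}, the map in (2) is the filtered colimit of these fibrations over $B$, and is a fibration.
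\end{proof}

Let $TE=\prod_{p\in P}p_*E_p$ be the Godement monad, and let $E$ be a sheaf of spectra with fibrant stalks. Products and filtered colimits preserve Kan complexes, so every term of the cosimplicial sheaf $G^\bullet=T^{\bullet+1}E$ has the form \eqref{esky}. The {\em cosimplicial Godement resolution} of $E$ is the sheaf
$$RE=a|G^\bullet|.$$
The coaugmentation of $G^\bullet$ gives a morphism $E\to RE$.

\begin{proposition}\label{plocal}
The functor $[?,RE]$ turns local equivalences of presheaves of spectra into bijections.
\end{proposition}

\begin{proof}
Put $H=|G^\bullet|$ and $\Phi(X)=\Tot M(X,G^\bullet)$. Comparing \eqref{etot} with \eqref{ereal}, we see that the vertices of $\Phi(X)$ are exactly the morphisms $X\to H$. By Lemmas \ref{lkey} and \ref{ltot}(1), $\Phi$ takes local equivalences to weak equivalences, and
$$\Phi(X)\to\Phi(\Cyl X)\to\Phi(X)\times\Phi(X)$$
factors the diagonal as a weak equivalence followed by a Kan fibration. The image of this fibration is therefore the union of the components which meet the diagonal. Its vertices are the pairs of morphisms which are joined by a homotopy $\Cyl X\to H$. Hence
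$$[X,H]=\pi_0\Phi(X),$$
and $[?,H]$ inverts local equivalences of presheaves.

It remains to show that the sheafification map $e:H\to aH=RE$ is a homotopy equivalence. It is a local equivalence, so there is an $r:aH\to H$ with $re\simeq\mathrm{id}$. Then $ere\simeq e$, and \eqref{esheafify} gives $er\simeq\mathrm{id}$.
\end{proof}

\begin{proposition}\label{pconv}
If $\mathscr{C}$ has finite cohomological dimension, then $E\to RE$ is a local equivalence.
\end{proposition}

\begin{proof}
Fix $p\in P$ and $q\in\Z$, and choose $n$ with $j=q+n\geq4$. For $t\geq4$, let $\mathscr{A}_t$ be the abelian sheaf $a\pi_tE_n$. Homotopy groups commute with filtered colimits and with products of Kan complexes, so $\pi_tG^\bullet_n=T^{\bullet+1}\mathscr{A}_t$ as presheaves. This is the classical Godement complex. It resolves $\mathscr{A}_t$, since the augmented complex splits on the stalks at $P$. Its terms are acyclic on every $U$, since $\prod p_*$ is exact on sections and preserves injectives. Thus
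$$H^s(\pi_tG^\bullet(U)_n)=H^s(U,\mathscr{A}_t),$$
and for $s>0$ this presheaf in $U$ has stalk $0$ at $p$.

Apply Section \ref{sreal} to $K^\bullet=G^\bullet(U)_n$, so that the $D^s_j$ become presheaves. Lemmas \ref{ltot}(2) and \ref{lfinite} give $\pi_q|G^\bullet(U)|\cong D^d_j(U)$ for a fixed $d$ and a cofinal system of neighbourhoods $U$ of $p$. On the stalk at $p$, the outer terms of \eqref{ecouple} vanish for all $s\geq1$. Therefore
$$\pi_q(RE)_p\cong(D^d_j)_p\cong\dots\cong(D^0_j)_p=(\mathscr{A}_j)_p=\pi_qE_p.$$
This isomorphism is induced by the projection to $\Tot_0=G^0_n$. So precomposing it with $\pi_qE_p\to\pi_q(RE)_p$ gives the identity, and the latter map is an isomorphism.
\end{proof}

\begin{theorem}\label{tmain}
Let $\mathscr{C}$ be a small site with enough points and of finite cohomological dimension. Then strong homotopy equivalences, local equivalences and cosimplicial Godement resolutions make the sheaves of combinatorial spectra on $\mathscr{C}$ a right Cartan-Eilenberg category.
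\end{theorem}

\begin{proof}
Godement resolutions are local by Proposition \ref{plocal}. For any sheaf of spectra $X$, the sheaf $aQX$ has fibrant stalks, and
$$X\to aQX\to R(aQX)$$
is a local equivalence by Lemma \ref{lq} and Proposition \ref{pconv}.
\end{proof}

\section{Comparison with Chen, Kriz and Pultr}\label{scomp}

The proof in \cite{ckp} presents every injection of sheaves as a transfinite sequence of cell attachments. A second transfinite induction, with a small object argument at each step, embeds every injective local equivalence in an anodyne extension. General local equivalences are reduced to injective ones by mapping cylinders, which calls for an analysis of $I_+\star\,?$ on pushouts. The conditions (A2) and (A3) serve to supply the cells. In our proof, formulas \eqref{estalk} and \eqref{ecofinal} replace all of these steps, and the only cell induction left is the one over dimension in Lemma \ref{llift}. The preliminary theorem of \cite{ckp} on simplicial sheaves is not needed, and we have not reproved it.

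We have made three conventions explicit.

\vspace{3mm}
\noindent
{\bf The last vertex.} The condition $d_0\cdots d_py=*$ in \eqref{eomega} is absent from the displayed definition of $\Omega$ in \cite{ckp}, but it is used there in the description of $\Sigma\Delta_{n+}$. It is needed for $\Omega$ to be right adjoint to Kan's suspension.

\vspace{3mm}
\noindent
{\bf Fibrant stalks.} We form Godement resolutions after making the stalks fibrant. This is implicit in \cite{ckp}, where the restriction maps of a Godement resolution are taken to be Kan fibrations, and it cannot be omitted. Over a point, any spectrum $X$ is a retract of $|T^{\bullet+1}X|$, so otherwise every spectrum would be local, and every weak equivalence would be a homotopy equivalence. But the sphere spectrum $S$ satisfies $\Map(S,Y)=Y_0$, so that $[S,S]$ has two elements while $[S,QS]\cong\Z$.

\vspace{3mm}
\noindent
{\bf Sheafification.} We realize sectionwise and then sheafify, as \cite{ckp} does for the cylinder. One could instead sheafify each factor of \eqref{ereal} before taking the equalizer, obtaining a sheaf $H'$. This gives the same theorem. The functor $a\Sp$ preserves finite limits, and its unit is an injective local equivalence on sheaves of inclusion prespectra. So Lemma \ref{lkey} and the first paragraph of the proof of Proposition \ref{plocal} hold for sheaves, with $a\Sp$ and $a\Cyl$ in place of $\Sp$ and $\Cyl$. Thus $RE$ and $H'$ both represent $X\mapsto\pi_0\Tot\Map(X,G^\bullet)$ on the homotopy category of sheaves, and the canonical map $RE\to H'$ is a strong homotopy equivalence.

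\begin{thebibliography}{99}

\bibitem{adams} J.F. Adams: {\em Stable homotopy and generalised homology}, University of Chicago Press, 1974.

\bibitem{bf} A.K. Bousfield, E.M. Friedlander: Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets, in Lecture Notes in Math. 658, Springer, 1978, 80--130.

\bibitem{bk} A.K. Bousfield, D.M. Kan: {\em Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{brown} K.S. Brown: Abstract homotopy theory and generalized sheaf cohomology, {\em Trans. Amer. Math. Soc.} 186 (1973), 419--458.

\bibitem{ckp} R. Chen, I. Kriz, A. Pultr: Kan's combinatorial spectra and their sheaves revisited, {\em Theory Appl. Categ.} 32 (2017), 1363--1396. Numbering refers to arXiv:1710.00429.

\bibitem{gj} P.G. Goerss, J.F. Jardine: {\em Simplicial homotopy theory}, Progress in Math. 174, Birkh\"auser, 1999.

\bibitem{gnpr} F. Guill\'en, V. Navarro, P. Pascual, A. Roig: A Cartan-Eilenberg approach to homotopical algebra, {\em J. Pure Appl. Algebra} 214 (2010), 140--164.

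\bibitem{jardine} J.F. Jardine: Simplicial presheaves, {\em J. Pure Appl. Algebra} 47 (1987), 35--87.

\bibitem{kan} D.M. Kan: Semisimplicial spectra, {\em Illinois J. Math.} 7 (1963), 463--478.

\bibitem{mv} F. Morel, V. Voevodsky: $\mathbb{A}^1$-homotopy theory of schemes, {\em Publ. Math. IH\'ES} 90 (1999), 45--143.

\bibitem{rg} B. Rodr\'{\i}guez Gonz\'alez, A. Roig: Godement resolutions and sheaf homotopy theory, {\em Collect. Math.} 66 (2015), 423--452.

\bibitem{thomason} R.W. Thomason: Algebraic K-theory and \'etale cohomology, {\em Ann. Sci. \'Ecole Norm. Sup.} (4) 18 (1985), 437--552.

\end{thebibliography}

\end{document}
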